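\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\eg}{eg}

\begin{document}

\title{Sharp nodal counts and linear multiplicity bounds\\ for graphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We show that an $n$th eigenfunction of a Schr\"odinger operator on a 3-connected graph of Euler genus $\ga$ has at most $2(n-1)+2\ga$ strong nodal domains. On a connected graph of maximum degree $d\geq 3$ it has at most $(d-1)(n-1)+1$. These bounds improve a theorem of Lin, Lippner, Mangoubi and Yau, and both are sharp. We then prove that on a 3-connected graph the $n$th eigenvalue has multiplicity at most $3(n-1)+4\ga$. The earlier bound was quadratic and required a volume-growth condition. For $n=2$ we find the exact maximum, $2\ga+3$.
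\end{abstract}

\section{Introduction}

Throughout, $G=(V,E)$ is a finite connected simple graph. A \emph{Schr\"odinger operator} on $G$ is a real symmetric $V\times V$ matrix $\Delta$ whose off-diagonal entries are negative on edges and zero elsewhere. The diagonal is unrestricted, so the Laplacian and the negative of the adjacency matrix are examples. We list the eigenvalues as $\la_1<\la_2\leq\dots\leq\la_{|V|}$, and we always take $n\geq 2$. The \emph{strong nodal domains} of a function $u$ are the connected components of the subgraphs induced by $\{u>0\}$ and by $\{u<0\}$. Surfaces are closed and connected, but need not be orientable. The \emph{Euler genus} of a surface $\Sigma$ is $\ga=2-\chi(\Sigma)$, which is $2g$ for the orientable surface of genus $g$.

Suppose that $\la_n$ has multiplicity $r$ and that one of its eigenfunctions has $t$ strong nodal domains. Davies, Gladwell, Leydold and Stadler \cite{DGLS} proved that $t\leq n+r-1$. Lin, Lippner, Mangoubi and Yau \cite{LLMY} found two bounds that do not involve $r$. They are $t\leq d(n-1)$ for graphs of maximum degree $d$, and $t\leq 6(n-1)+14(2g-2)$ for 3-connected graphs of genus $g$. (For $g=0$ the last term has to be omitted, or the bound is negative for small $n$.) J.~C.-H.~Lin \cite{JLin} recently refined the estimate of \cite{DGLS} in terms of the support and the zeros of the eigenfunction. Our first theorem gives the optimal form of both bounds of \cite{LLMY}.

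\begin{theorem}\label{nodalthm}
Let an eigenfunction for $\la_n$ have $t$ strong nodal domains.
\begin{enumerate}
\item[(a)] If all degrees in $G$ are at most $d$, where $d\geq3$, then
\[ t\leq (d-1)(n-1)+1.\]
Equality occurs for every $d\geq 3$ and $n\geq 2$.
\item[(b)] If $G$ is 3-connected and embeds in a surface of Euler genus $\ga$, then
\[ t\leq 2(n-1)+2\ga.\]
Equality occurs on every surface, for every $n\equiv 2\pmod 3$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{itemize}
\item In terms of the orientable genus, part (b) reads $t\leq 2(n-1)+4g$.
\item As noted in \cite{LLMY}, the planar graphs $K_{2,N}$ show that 2-connectedness would not suffice in (b).
\end{itemize}
\end{remark}

On smooth surfaces, nodal domains control multiplicities. Cheng \cite{Cheng} bounded $r$ by a quadratic function of $n$ and the genus. Besson \cite{Besson} obtained the linear bound $2n-1+2\ga$ in the orientable case; see also \cite{Nad}. For the sphere, Chen, Long and Zhang \cite{CLZ} have just proved the sharp bound $r\leq n$ for $n\geq3$.

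On graphs the main obstacle is that an eigenfunction may vanish on a large set. For $n=2$, van der Holst \cite{vdH} proved $r\leq 3$ on 3-connected planar graphs. Lanuel, Lazarus and Pendavingh \cite{LLP} gave a combinatorial proof of $r\leq2\ga+3$ for $n=2$ when the operator has the strong Arnold property. For general $n$, the bound of \cite{LLMY} is $r\leq 2[6(n-1)+15(2g-2)]^2$. It applies to 3-connected graphs in which every set $D$ of at most half the vertices has at least $\sqrt{|D|}$ neighbors outside $D$. We remove this hypothesis and make the bound linear.

\begin{theorem}\label{multthm}
Let $G$ embed in a surface of Euler genus $\ga$, and let $r$ be the multiplicity of $\la_n$.
\begin{enumerate}
\item[(a)] If $G$ is 3-connected, then $r\leq 3(n-1)+4\ga$.
\item[(b)] If $G$ is 3-connected and $n=2$, then $r\leq 2\ga+3$. Equality occurs on every surface.
\item[(c)] If all degrees in $G$ are at most $d$, where $d\geq 3$, then $r\leq d(n-1)+1+2\ga$.
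\end{enumerate}
\end{theorem}

\begin{remark}\label{multrem}
\begin{itemize}
\item Part (a) is optimal up to a factor of 3. On every surface, and for every $n\equiv2\pmod 3$, we construct a 3-connected example with $r=n-1+2\ga$.
\item There are 3-connected examples with $r=\frac32(n-1)$ in the plane, and with $r=2n+2$ on the torus, for arbitrarily large $n$. In particular the bound of \cite{CLZ} fails for 3-connected planar graphs.
\item We have not determined the best constants in (a). We do not know whether Besson's bound $2n-1+2\ga$ holds for all 3-connected graphs. Part (b) is its first case.
\item For adjacency matrices, Ge and Liu \cite{GL} proved $r\leq d(n-1)+|E|-|V|+1$. Part (c) replaces the cyclomatic number by $2\ga+1$.
\end{itemize}
\end{remark}

\section{Regions and staircases}

Fix $n$ and put $M=\Delta-\la_nI=(m_{xy})$. Let $k$ be the number of negative eigenvalues of $M$, so that $1\leq k\leq n-1$ and $r=\dim\ker M$. For $D\subset V$ we write $N(D)$ for the set of vertices outside $D$ that have a neighbor in $D$, and $u_D$ for the function equal to $u$ on $D$ and to zero elsewhere.

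The proof of Theorem~\ref{multthm} needs nodal bounds for a class of functions wider than the eigenfunctions.

\begin{defin}
A nonzero function $u\in\R^V$ is a \emph{partial solution} if $(Mu)(x)=0$ at every vertex $x$ with $u(x)\neq0$.
\end{defin}

Let $u$ be a partial solution. From now on, ``domain'' means strong nodal domain. Following \cite{LLMY}, we call the components of the support of $u$ its \emph{regions}, and we call a region \emph{small} if it is a single domain. Let $u$ have $t$ domains and $p$ regions, of which $s$ are small. Every other region contains at least two domains, so
\begin{equation}\label{large}
t\leq 2(t-p)+s.
\end{equation}
Let $L$ be the $t$-dimensional space spanned by the functions $u_D$, where $D$ runs over the domains. Let $\rho$ be the dimension of the span of the functions $Mu_R$, where $R$ runs over the regions. The next lemma is a form of the usual argument for Courant's theorem. Its weaker version $k\geq t-p$ for eigenfunctions is recorded in \cite{JLin}.

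\begin{lemma}\label{inertia}
We have $k\geq t-\dim(L\cap\ker M)=t-p+\rho$.
\end{lemma}

\begin{proof}
Write $f\in L$ as $f(x)=c_xu(x)$, with $c$ constant on each domain. Expanding the square gives the identity of Duval and Reiner \cite{DR},
\[ (f,Mf)=\sum_{x\in V}c_x^2\,u(x)(Mu)(x)-\sum_{xy\in E}m_{xy}u(x)u(y)(c_x-c_y)^2 .\]
The first sum vanishes because $u$ is a partial solution. Only edges between different domains contribute to the second sum, and on these $m_{xy}u(x)u(y)>0$. Hence $(f,Mf)\leq0$, with equality exactly when $c$ is constant on each region.

If $f\in L$ is orthogonal to the eigenvectors of $M$ with negative eigenvalue, then $(f,Mf)\leq 0$ forces $Mf=0$. Thus $k\geq t-\dim(L\cap\ker M)$. Moreover, every $f\in L\cap\ker M$ has $(f,Mf)=0$ and is therefore a combination of the $p$ functions $u_R$. So $\dim(L\cap\ker M)=p-\rho$.
\end{proof}

If $D$ is a small region, then $u_D$ has constant sign, so the support of $Mu_D$ is exactly $N(D)$. As in \cite{LLMY}, this lets us bound $\rho$ from below by finding a triangular submatrix.

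\begin{defin}
A \emph{staircase} is a sequence $D_1,\dots,D_\ell$ of small regions such that each $N(D_i)$ contains a vertex lying in no $N(D_j)$ with $j<i$.
\end{defin}

For a staircase the functions $Mu_{D_i}$ are linearly independent, so $\ell\leq\rho$.

To find long staircases we need two facts about embeddings. Write $\eg(H)$ for the least Euler genus of a surface in which the graph $H$ embeds. It does not increase when we pass to a minor. All drawings are piecewise linear. The first fact is the standard consequence of Euler's formula (see \cite{MT}) that a simple bipartite graph $H$ with $v\geq3$ vertices and $e$ edges satisfies
\begin{equation}\label{euler}
e\leq 2v-4+2\eg(H).
\end{equation}
The second is also well known, and we include the proof. Here $H/K$ is obtained by contracting $K$ to one vertex and discarding loops and repeated edges.

\begin{lemma}\label{split}
If $K$ is a connected subgraph of $H$, then $\eg(K)+\eg(H/K)\leq\eg(H)$.
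\end{lemma}

\begin{proof}
Embed $H$ in a surface $\Sigma$ of Euler genus $\eg(H)$. Delete the edges outside $K$ that have both ends in $K$. Let $U$ be a thin regular neighborhood of $K$, with $h$ boundary circles. Capping these circles with discs gives a surface $\Sigma'$ that contains $K$. Replacing $U$, inside $\Sigma$, by a sphere with $h$ holes gives a surface $\Sigma''$. The points where edges cross $\partial U$ can be joined, within the sphere with holes, to a single new vertex by arcs that meet only there. So $H/K$ embeds in $\Sigma''$. Finally $\chi(\Sigma')=\chi(U)+h$ and $\chi(\Sigma'')=\chi(\Sigma)-\chi(U)+2-h$, so the Euler genera of $\Sigma'$ and $\Sigma''$ add up to that of $\Sigma$.
\end{proof}

\begin{lemma}\label{stairs}
Let $u$ be a partial solution.
\begin{enumerate}
\item[(a)] If all degrees in $G$ are at most $d$, then $s\leq(d-1)\rho+1$.
\item[(b)] If $G$ is 3-connected and $t\geq2$, then $s\leq 2\rho+2\eg(G)$.
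\end{enumerate}
\end{lemma}

\begin{proof}
(a) Order the vertices of $G$ so that the first one, $x_1$, lies in the support of $u$, and every other vertex has an earlier neighbor. For a small region $D$ not containing $x_1$, let $v(D)$ be the earliest vertex of $N(D)$. The earliest vertex of $D$ has an earlier neighbor, which lies in $N(D)$. Hence $v(D)$ precedes every vertex of $D$.

A vertex $v=v(D)$ is a zero of $u$, so it is not $x_1$ and has an earlier neighbor. That neighbor belongs to no region $D'$ with $v(D')=v$. So there are at most $d-1$ such regions. Choose one region for each value of $v(D)$, and list the chosen regions in decreasing order of $v(D)$. This is a staircase of length at least $(s-1)/(d-1)$.

(b) Since $t\geq2$, the set $N(D)$ separates a small region $D$ from the other domains. Hence $|N(D)|\geq3$. Contract each small region to a vertex, and keep only the edges from these vertices to the zeros of $u$. We obtain a bipartite minor of $G$. The result follows by applying Claim~\ref{bip} to this minor, with an isolated vertex added as $*$.
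\end{proof}

\begin{claim}\label{bip}
Let $H$ be a simple bipartite graph with classes $\cS$ and $Z\cup\{*\}$, in which every vertex of $\cS$ has degree at least 3. Then there is a sequence $D_1,\dots,D_\ell$ in $\cS$ such that each term has a neighbor in $Z$ adjacent to no earlier term, and
\[ |\cS|\leq 2\ell+2\eg(H).\]
\end{claim}

\begin{proof}
We use induction on $|\cS|$, the empty case being trivial. If every vertex of $\cS$ has at least three neighbors in $Z$, delete the edges at $*$ and let $D_1\in\cS$ have minimum degree. Otherwise let $D_1\in \cS$ have only two neighbors in $Z$. Then $D_1$ is adjacent to $*$ and has degree 3. In both cases the degree $j\geq3$ of $D_1$ is the smallest in $\cS$, and $*$ is either isolated or adjacent to $D_1$.

Start with the set $C$ of neighbors of $D_1$. As long as some vertex of $\cS$ has exactly one neighbor outside $C$, append that vertex to the sequence and add the neighbor to $C$. The added neighbor always lies in $Z$. Suppose that the process stops with $a$ terms, so that $|C|=j+a-1$.

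Let $\cS_0$ be the set of vertices of $\cS$ whose neighbors all lie in $C$, and let $K$ be the subgraph induced by $\cS_0\cup C$. It is connected and has at least $j|\cS_0|$ edges. By \eqref{euler},
\[ j|\cS_0|\leq 2(|\cS_0|+j+a-1)-4+2\eg(K),\]
that is, $(j-2)(|\cS_0|-2)\leq 2(a-1)+2\eg(K)$. As $j\geq3$, we get
\begin{equation}\label{phase}
|\cS_0|\leq 2a+2\eg(K).
\end{equation}

Now pass to $H/K$. Let the contracted vertex be the new $*$, and discard the old $*$ if it was isolated. The classes are $\cS\setminus\cS_0$ and $(Z\setminus C)\cup\{*\}$. Since the process has stopped, each vertex of $\cS\setminus\cS_0$ has at least two neighbors in $Z\setminus C$. If it has only two, then it also had a neighbor in $C$ and is now adjacent to $*$. So all these degrees are still at least 3.

By induction there is a suitable sequence in $H/K$, of some length $b$, with $|\cS\setminus\cS_0|\leq 2b+2\eg(H/K)$. No vertex of $Z\setminus C$ is adjacent to $D_1,\dots,D_a$, so we may append this sequence to $D_1,\dots,D_a$. Together with \eqref{phase} and Lemma~\ref{split}, this proves the claim with $\ell=a+b$.
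\end{proof}

\section{Proof of Theorem~\ref{nodalthm}}\label{nodalsec}

Eigenfunctions for $\la_n$ are partial solutions, and $k\leq n-1$. So the two upper bounds are contained in the following lemma.

\begin{lemma}\label{count}
Let $u$ be a partial solution with $t$ domains. If all degrees are at most $d$, where $d\geq3$, then $t\leq(d-1)k+1$. If $G$ is 3-connected, then $t\leq 2k+2\eg(G)$.
\end{lemma}

\begin{proof}
Since $k\geq1$, we may assume that $t\geq2$. Combine \eqref{large} with Lemmas~\ref{stairs} and~\ref{inertia}. In the first case this gives
\[ t\leq 2(t-p)+(d-1)\rho+1\leq(d-1)k+1,\]
and in the second it gives
\[ t\leq 2(t-p)+2\rho+2\eg(G)\leq 2k+2\eg(G).\qedhere\]
\end{proof}

\paragraph{Equality in (a).}
Take the tree with vertices $z_1,\dots,z_{n-1}$ of degree $d$, in which $z_i$ and $z_{i+1}$ share one neighbor and all other neighbors of the $z_i$ are leaves. It has $(d-1)(n-1)+1$ further vertices, no two of them adjacent. Let $\Delta$ be the negative of the adjacency matrix. Every $z_i$ has a leaf, so the matrix of adjacencies between the two color classes has rank $n-1$. Hence $\Delta$ has exactly $n-1$ negative eigenvalues, and $\la_n=0$. Put $u(z_i)=0$. Going along the tree, give the other vertices nonzero values that sum to zero around each $z_i$. Then $\Delta u=0$, and each of these vertices is a domain.

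\paragraph{Equality in (b).}
By Ringel's theorems \cite{R1,R2}, the graph $K_{3,N}$, $N\geq 3$, has orientable genus $\lceil (N-2)/4\rceil$ and nonorientable genus $\lceil (N-2)/2\rceil$. Also $K_{3,2}$ is planar. So $K_{3,2\ga+2}$ embeds in every surface of Euler genus $\ga$. Call the vertices of its class of size three \emph{nodes}, and the other vertices \emph{cells}. Give the nodes three different colors. Let $u$ vanish on the nodes and take nonzero values with sum zero on the cells.

Consider the following operation on a cell with neighbors $a,b,c$ and value $\alpha$. Delete the cell and add nodes $a',b',c'$ with the colors of $a,b,c$. Add seven cells, one adjacent to each triple other than $\{a,b,c\}$ that takes one node from each of $\{a,a'\}$, $\{b,b'\}$, $\{c,c'\}$. These triples are seven faces of an octahedron, so everything can be drawn in a thin disc around the three deleted edges. Let $u$ vanish on the new nodes, and give a new cell with $i$ primed neighbors the value $(-1)^{i+1}\alpha$. The values still sum to zero around every node.

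After $j$ operations there are $3j+3$ nodes and $t=6j+2+2\ga$ cells, and each cell has one neighbor of each color. Now join every two nodes that have a common cell, drawing the new edge alongside the path through one such cell. The resulting embedded graph $G$ is made of octahedra and copies of $K_4$ glued along triangles, so it is 3-connected.

Give every edge the entry $-1$, every cell the diagonal entry $0$, and every node a large diagonal entry. Then
\[ \Delta=\begin{pmatrix}0&-A\\-A^{T}&P\end{pmatrix},\]
where $A$ is the cell--node incidence matrix and $P$ is positive definite. The Schur complement of $P$ is $-AP^{-1}A^T$. So $\Delta$ has $k=\operatorname{rank}A$ negative eigenvalues, and its kernel has dimension $t-k$. The function $u$ lies in the kernel and has $t$ domains.

The matrix $A$ annihilates every function on the nodes that depends only on the color and whose three values sum to zero. Hence $k\leq3j+1$, and Lemma~\ref{count} forces $k=3j+1$. For $n=3j+2$ we thus have $\la_n=0$ and $t=2(n-1)+2\ga$. The multiplicity of $\la_n$ is $n-1+2\ga$. This completes the proof of Theorem~\ref{nodalthm}. \qed

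\section{Proof of Theorem~\ref{multthm}}

We cut the graph into pieces, each carrying a single solution, and pay for the cuts with the domains of these solutions. The idea of making an eigenfunction vanish around a face, and then counting the sign changes that surround it, comes from \cite{vdH,LLP,LLMY} and ultimately from \cite{Cheng}. We apply it repeatedly, to smaller and smaller principal submatrices. For $W\subset V$, let $G[W]$ be the induced subgraph and $M_W$ the principal submatrix. Functions on $W$ are extended to $V$ by zero.

\begin{lemma}\label{cut}
Suppose that $M_W$ is singular. Then there are a partition $W=O\sqcup B\sqcup W'$, with no edge between $O$ and $W'$, and a nonzero $u\in\ker M_W$ supported in $O$, with the following properties.
\begin{enumerate}
\item[(i)] Every element of $\ker M_W$ supported in $O$ is a multiple of $u$.
\item[(ii)] Every vertex of $B$ has a neighbor where $u>0$ and a neighbor where $u<0$.
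\item[(iii)] If $u$ has $t$ domains, then $|B|\leq 2(t-1)+2\eg(G[W])-2\eg(G[W'])$.
\end{enumerate}
\end{lemma}

\begin{proof}
Embed $G[W]$ in a surface $\Sigma$ of Euler genus $\eg(G[W])$, and fix a point $o\in\Sigma$ off the graph. For a nonzero $f\in\ker M_W$ we define three objects.
\begin{itemize}
\item $\Gamma_f$ is the subgraph of $G[W]$ formed by the support of $f$, the edges with an end in the support, and the ends of these edges.
\item $\Phi_f$ is the component of $\Sigma\setminus\Gamma_f$ that contains $o$.
\item $Z_f$ is the set of vertices of $W$ in the closure of $\Phi_f$ at which $f$ vanishes.
\end{itemize}
Choose $u$ with $|Z_u|$ as large as possible. Let $W'$ be the set of vertices inside $\Phi_u$, and put $B=Z_u\setminus W'$ and $O=W\setminus Z_u$. Clearly $W'\subset Z_u$, and $u$ is supported in $O$.

An edge of $G[W]$ that meets $\Phi_u$ does not belong to $\Gamma_u$. So $u$ vanishes at its ends, its interior lies in $\Phi_u$, and both ends are in $Z_u$. Consequently no edge with an end in $O$ meets $\Phi_u$. In particular there is no edge between $O$ and $W'$.

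(i) The boundary of $\Phi_u$ is a nonempty subgraph of $\Gamma_u$. It contains a vertex $x$ with $u(x)\neq0$. Indeed, a zero of $u$ on this boundary has positive degree in $\Gamma_u$, so it lies on a boundary edge, and the other end of that edge is in the support.

If (i) failed, there would be a nonzero $f\in\ker M_W$ supported in $O$ with $f(x)=0$. By what we saw above, $\Gamma_f$ misses $\Phi_u$, so $\Phi_f\supset\Phi_u$. Then $Z_f\supset Z_u\cup\{x\}$, contrary to the choice of $u$.

(ii) A vertex $v\in B$ is a zero of $u$ that belongs to $\Gamma_u$, so it has a neighbor in the support. Since $\sum_{y\sim v}m_{vy}u(y)=0$, both signs occur among its neighbors.

(iii) We may assume that $B\neq\emptyset$. The open connected set $\Phi_u$ contains $G[W']$, and every vertex of $B$ lies on its boundary. Draw disjoint short arcs into $\Phi_u$, one from each vertex of $B$, avoiding $G[W']$. Connect their inner ends and the components of $G[W']$ by paths in $\Phi_u$ that otherwise avoid the short arcs, and turn all crossings into vertices. These paths and $G[W']$ form a connected graph $K$ containing a subdivision of $G[W']$.

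Let $H$ be the union of $\Gamma_u$, $K$ and the short arcs. It is embedded in $\Sigma$, so Lemma~\ref{split} gives
\[ \eg(H/K)\leq\eg(G[W])-\eg(G[W']).\]
In $H/K$, contract each domain of $u$ to a vertex. At each $v\in B$ keep three edges: one to $K$, one to a positive domain and one to a negative domain. Delete all other edges and all other zeros of $u$. What remains is a simple bipartite graph with $|B|+t+1$ vertices and $3|B|$ edges. By \eqref{euler}, $|B|\leq 2(t-1)+2\eg(H/K)$.
\end{proof}

Now put $W_0=V$. As long as $M_{W_{i-1}}$ is singular, apply Lemma~\ref{cut} to get a partition $W_{i-1}=O_i\sqcup B_i\sqcup W_i$ and a function $u_i$ with $t_i$ domains. Each $O_i$ is nonempty, so after $m\geq1$ steps we reach a set $W_m$ that is empty or has $M_{W_m}$ nonsingular. Put
\[ B=B_1\cup\dots\cup B_m,\qquad u=u_1+\dots+u_m,\qquad t=t_1+\dots+t_m.\]
No edge joins two of the sets $O_1,\dots,O_m,W_m$. Therefore $u$ is a partial solution with $t$ domains. The genus terms in (iii) telescope, and we obtain
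\begin{equation}\label{Bbound}
|B|\leq 2(t-m)+2\ga.
\end{equation}

\begin{claim}\label{Fclaim}
The space $F=\{f\in\ker M: f|_B=0\}$ has dimension at most $m$.
\end{claim}

\begin{proof}
Every edge leaving $W_i$ ends in $B$. Hence $f|_{W_i}\in\ker M_{W_i}$ for every $f\in F$ and every $i$. In particular $f$ vanishes on $W_m$. Let $F_i$ consist of the elements of $F$ supported in $O_1\cup\dots\cup O_i$, so that $F_0=0$ and $F_m=F$. For $f\in F_i$, the restriction $f|_{W_{i-1}}$ is supported in $O_i$, so it is a multiple of $u_i$ by (i). It is zero only if $f\in F_{i-1}$. Thus $\dim F_i\leq\dim F_{i-1}+1$.
\end{proof}

We use the claim twice. First, restricting $\ker M$ to $B$ shows that
\begin{equation}\label{rbound}
r\leq m+|B|.
\end{equation}
Second, the space $L$ associated with $u$ consists of functions that vanish on $B$. So $L\cap\ker M\subset F$, and Lemma~\ref{inertia} gives
\begin{equation}\label{tm}
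t-m\leq k.
\end{equation}
From \eqref{Bbound}, \eqref{rbound} and \eqref{tm},
\[ r\leq t+(t-m)+2\ga\leq t+k+2\ga.\]
By Lemma~\ref{count}, the right-hand side is at most $3k+4\ga$ if $G$ is 3-connected, and at most $dk+1+2\ga$ if all degrees are at most $d$. As $k\leq n-1$, parts (a) and (c) follow.

\paragraph{The second eigenvalue.}
Let $G$ be 3-connected and $n=2$, so that $k=1$. The function $u_1$ lies in $\ker M$. It is orthogonal to the first eigenfunction, which is positive by the Perron--Frobenius theorem, so $t_1\geq2$. By \eqref{tm}, $t_1=2$ and $t_i=1$ for $i\geq2$. Thus $t=m+1$, and $B=B_1$ by (ii). If $m=1$, then \eqref{Bbound} and \eqref{rbound} give $r\leq2\ga+3$.

Suppose that $m\geq2$, so that $t\geq3$. The support of $u_2$ is a small region of $u$, whence $\rho\geq1$. Lemma~\ref{inertia} now forces $t=p$ and $\rho=1$. In other words, all regions $D$ are small and the functions $Mu_D$ are proportional. So all $t$ domains have the same set of neighbors $Z=N(D)$. This set contains $B$, and its size $z$ is at least 3 by 3-connectedness. Hence $K_{t,z}$ is a minor of $G$, and \eqref{euler} gives $(t-2)(z-2)\leq2\ga$.

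Every element of $\ker M$ is orthogonal to $Mu_D$, whose support is $Z$. The restrictions of $\ker M$ to $Z$ therefore span at most $z-1$ dimensions. By Claim~\ref{Fclaim},
\[ r\leq m+z-1=t+z-2\leq(t-2)(z-2)+3\leq2\ga+3,\]
where the middle inequality is equivalent to $(t-3)(z-3)\geq0$.

For $\ga\geq1$, equality holds for the negative of the adjacency matrix of $K_{3,2\ga+2}$. This matrix has size $2\ga+5$, rank 2 and one negative eigenvalue. For $\ga=0$, equality holds for the Laplacian of $K_4$. This completes the proof of Theorem~\ref{multthm}. \qed

\begin{remark}
The examples with $r=n-1+2\ga$ were built in Section~\ref{nodalsec}. Here are the other two families mentioned in Remark~\ref{multrem}.
\begin{itemize}
\item Take a 3-connected cubic plane graph with $N$ vertices. Its line graph is planar and 3-connected, and has a triangular face for each of these $N$ vertices. Insert in each such face a new vertex joined to its three corners. We get a 3-connected planar graph on $5N/2$ vertices, whose edges are partitioned into $N$ copies $Q_1,\dots,Q_N$ of $K_4$. The Schr\"odinger operator $-\sum_i\mathbf 1_{Q_i}\mathbf 1_{Q_i}^T$ is negative semidefinite. It has rank $N$, because each $Q_i$ has a vertex of its own. So for $n=N+1$ we have $\la_n=0$ and $r=\frac32(n-1)$.
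\item Take the square grid $\Z^2$ modulo the vectors $(2,-2)$ and $(4j,0)$. This toroidal graph is a cycle of length $4j$ in which each vertex is replaced by two nonadjacent twins, and it is 3-connected. The negative of its adjacency matrix has the eigenvalues $-4\cos(\pi i/2j)$ for $0\leq i<4j$, and $4j$ further zeros. Exactly $2j-1$ eigenvalues are negative. So for $n=2j$ we have $\la_n=0$ and $r=2n+2$.
\end{itemize}
\end{remark}

\end{document}
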